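# Compact quantifiers over isomorphisms of fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mekler and Shelah proved in ZFC that first-order logic stays compact when one adds quantification over isomorphisms of definable ordered fields. We remove the order. The quantifier over isomorphisms between fields satisfying a sentence σ is compact if and only if σ holds in no algebraically closed field. All these compact quantifiers can be added at once.

## 1. Introduction

Let σ be a first-order sentence in the language of rings. The quantifier $Q_\sigma$ forms formulas $Q_\sigma F\,(K_1,K_2)\,\Theta(F)$. Here $F$ is a second-order variable. The structures $K_1,K_2$ are given by formulas, possibly with parameters and possibly on tuples modulo an equivalence relation. The formula says that $K_1,K_2$ are fields satisfying σ and that some isomorphism $F:K_1\to K_2$ satisfies Θ. A logic is *compact* if every finitely satisfiable set of sentences, of any size, has a model.

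**Previous results.** Compactness for quantifiers over automorphisms of Boolean algebras and of ordered fields was first proved under extra set-theoretic hypotheses [RS, S1]. Mekler and Shelah [MS] proved it in ZFC for isomorphisms of ordered fields. Shelah [S4] then proved it in ZFC for Boolean algebras. His methods also treat the strong independence property, which applies to pseudofinite fields [S3, S4], so I claim no novelty for those fields taken alone. Recent related work constructs small rigid real closed fields [MaSt, GMS].

Shelah asked which sentences give compact automorphism quantifiers [S2, Problems 3.3 and 3.6]; see also [S4, Question 5.1]. We answer this for fields.

**Theorem 1 (ZFC).**

(a) Let $\mathcal L^*$ be first-order logic with all the quantifiers $Q_\sigma$ for which σ holds in no algebraically closed field. Then $\mathcal L^*$ is compact, and its valid sentences are recursively enumerable.

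(b) If σ holds in some algebraically closed field, then $L(Q_\sigma)$ is not even countably compact. This remains so if one quantifies only over automorphisms.

The main theorem of [MS] follows by taking σ to be "$-1$ is not a square", since Θ can require that $F$ preserve given orders. Theorem 1 also covers $p$-adic fields, Laurent series fields, function fields and imperfect separably closed fields. It assumes no order, topology or instability.

Let $\mathsf Z$ be Zermelo set theory in the language $\{\in,<\}$, with separation for all formulas, together with axioms saying that $<$ is a linear order in which every nonempty definable class has a least element. A *universe* is a model of $\mathsf Z$. An example is a well-ordered $V_\theta$, for a limit ordinal $\theta>\omega$. An object is *internal* if it is represented by an element of the universe.

Call a universe *complete* if every isomorphism between internal fields that are not algebraically closed is internal. Here "isomorphism" and "algebraically closed" have their external meanings.

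**Theorem 2 (ZFC).** Every universe has a complete elementary extension.

**Corollary 3.** Let $K$ be an infinite field that is not algebraically closed. There are arbitrarily large $K'\succ K$ such that the two-sorted structure $(K,\operatorname{Aut}K)$ embeds elementarily in $(K',\operatorname{Aut}K')$. In particular, every infinite rigid field, such as $\mathbb Q_p$, has arbitrarily large rigid elementary extensions.

**Method.** Section 3 shows how to code a sequence by one element, in a finite extension of any infinite field that is not algebraically closed. Section 5 uses this to prove Theorem 2 for countable universes under ◇. Sections 6 and 7 remove both restrictions.

Several ideas are borrowed. Preserving inseparable pairs along a ◇-construction follows the tradition of [RS, S1]. The use of definable types with Fodor's lemma, and the passage from ◇ to a first-order theory by absoluteness, are from [MS, §3]. Lemma 7.1 is a simple form of Shelah's Black Box.

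## 2. Preliminaries

### Deduction of Theorem 1 and Corollary 3

Add to $\mathsf Z$ constants naming a structure for the given vocabulary. Each $\mathcal L^*$-formula has a natural first-order translation, saying that this structure satisfies it. The translation is correct in each $V_\theta$. By induction on formulas, it is also correct in a complete universe for internal values of the second-order variables, because all fields and isomorphisms that arise are internal.

If Σ is finitely satisfiable, its translation is consistent with $\mathsf Z$. By Theorem 2 the translation holds in a complete universe, so Σ has a model. Likewise, a sentence is valid exactly when $\mathsf Z$ proves that it holds in all structures. This proves (a).

For (b), σ holds in all algebraically closed fields of some prime characteristic $p$. Take the axioms for such fields, the sentence "any two automorphisms commute", and the sentences $c^{p^n}\ne c$ for $n\geq1$. Every finite subset holds in $\overline{\mathbb F}_p$ for a suitable $c$. In a model of the whole set, $c$ would be transcendental. Then $c\mapsto c+1$ and $c\mapsto1/c$ would extend to noncommuting automorphisms.

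For Corollary 3, apply Theorem 2 to an elementary extension of some $V_\theta\ni K$ in which $K$ has become large. For the last assertion, note that an algebraically closed field is never rigid. ∎

### Towers

A *tower* is a many-sorted structure, possibly with constants, with finitely many or ω many sorts $S_0\subseteq S_1\subseteq\cdots$. Each sort carries a universe $(S_k,\in_k,<_k)$, and $S_k,\in_k,<_k$ are internal in $S_{k+1}$. A universe is a tower with one sort.

An object internal in $S_k$ has *level* $k$. It then also has every higher level. In a tower, "internal" means "of some level".

Every formula can be rewritten, with parameters, inside one sort. Hence definable subsets of internal sets are internal, there are definable Skolem functions, and $\operatorname{acl}=\operatorname{dcl}$. We write $M(y)$ for $\operatorname{dcl}(M\cup y)$.

Induction in $S_{k+1}$ shows that a level-$k$ set which is finite at level $k+1$ is finite at level $k$. So a set that is infinite at one level is infinite at all higher levels. We shall use towers to make every externally infinite field infinite at some level.

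### Ultrafilters and definable types

For ultrafilters $q,r$, the condition $X\in q\otimes r$ means: for $q$-almost all $a$, for $r$-almost all $b$, $(a,b)\in X$. This product is associative and commutes with coordinatewise images. The image of an ultrafilter under a map is also called the *distribution* of that map.

A *coherent ultrafilter* on a level-$j$ set is an increasing sequence $q=(q^k)_{k\geq j}$, where $q^k$ is an ultrafilter in the sense of $S_k$. Products and images are taken level by level. Over a model $M$ containing the $q^k$, it determines a complete type $q|M$, definable over the $q^k$. If $y\models q|M$ and $y'\models r|M(y)$, then $(y,y')\models(q\otimes r)|M$.

Write $y/M$ for $\operatorname{tp}(y/M)$. We use three immediate facts, in which $B\subseteq M$.

* **(D1)** If $y/M$ is definable over $B$ and $y'\in\operatorname{dcl}(y,B)$, then $y'/M$ is definable over $B$.
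* **(D2)** If $M\prec M'$, $y/M'$ is definable over $a$, and $a/M$ is definable over $B$, then $y/M$ is definable over $B$.
* **(D3)** If $y/M$ is definable over $B$, and $b$ is the only element of $M$ satisfying some formula over $y\cup B$, then $b\in\operatorname{dcl}(B)$.

### Classical facts

The usual proofs of the following work in $\mathsf Z$.

* **Neumann [N].** A group is not a finite union of subgroups of infinite index.
* **Chevalley–Warning [LN].** Over a finite field, polynomials without constant terms have a nontrivial common zero if their degrees sum to less than the number of variables.
* **Weil [LN, Theorem 5.41].** Let χ be a multiplicative character of order $\ell>1$ of a finite field $L$. If $h$ is monic, is not an ℓ-th power, and has $d$ distinct roots in $\overline L$, then $|\sum_x\chi(h(x))|\leq(d-1)|L|^{1/2}$.
* **Product Ramsey theorem.** Given $r,n$, every 2-colouring of a product of $r$ large enough finite sets is constant on a subproduct with sides of size $n$.

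## 3. Coding in fields

A *test field* is an infinite field $L$ together with a polynomial $g$ such that $W=g(L)\neq L$. We require that either $g=X^p$ with $p$ prime, or $g=X^p-X$ with $p=\operatorname{char}L$.

**Lemma 3.1** (after Macintyre [M]). An infinite field $K$ that is not algebraically closed has a finite extension that is a test field.

*Proof.* If $K$ is imperfect, take $K$ itself. Otherwise, let $p$ be the least prime such that some finite extension $L$ of $K$ has a cyclic extension of degree $p$. If $p=\operatorname{char}K$, use Artin–Schreier theory. If not, adjoining the $p$-th roots of unity to $L$ gives a Galois extension of degree less than $p$, which is trivial by minimality. Now use Kummer theory. ∎

An isomorphism $f:K_1\to K_2$ of internal fields extends coordinatewise from any finite extension of $K_1$ to a finite extension of $K_2$. Both extensions can be taken internal. Isomorphisms of externally finite fields are always internal. So **it suffices to check completeness for test fields**.

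The rest of this section is carried out in $\mathsf Z$. For an ultrafilter $r$ on a test field $L$, put
$$T(r)=\{(a,b)\in L^2: ay+b\in W\text{ for $r$-almost all }y\}.$$
The additive group of $L$ acts on subsets of $L^2$ by
$$T+d=\{(a,b):(a,b+ad)\in T\}.$$
Let $H(r)$ be the stabilizer of $T(r)$. For $e\ne0$ we have
$$T(r+d)=T(r)+d,\qquad H(er)=eH(r).\tag{1}$$
We use the convention $1/0=0$.

**Lemma 3.2.** For every nonprincipal ultrafilter $r$ on $L$, there are an ultrafilter $q$ on $L^\times$ and $h\in\{g(X),g(1/X)\}$ with the following property. If $r'$ is the distribution of $h(ux)$ under $q\otimes r$, then $H(r')$ has infinite index in $L$.

*Proof.* Suppose first that $g=X^p-X$, so that $W$ is an additive subgroup. Take $h=g$, and take $q$ principal at 1. Then $(1,b)\in T(r')$ exactly when $b\in W$. So $H(r')\subseteq W$, and we are done if $W$ has infinite index.

If $W$ has finite index, then for every $a$ there is $b$ with $(a,b)\in T(r')$. For $d\in H(r')$ we also have $(a,b+ad)\in T(r')$, so $ad\in W$. As $a$ is arbitrary and $W\ne L$, we get $d=0$. Thus $H(r')=0$.

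Now let $g=X^p$. Write $q\cdot s$ for the distribution of $ux$ under $q\otimes s$. Call an ultrafilter $s$ on $L^\times$ *absorbing* if, for every $d\in L$, we have $x^p+d\in W$ for $s$-almost all $x$. The identity
$$(ux)^p+d=u^p(x^p+d/u^p)\tag{2}$$
shows that $q\cdot s$ is absorbing whenever $s$ is.

*Claim.* If $H=H(s^p)$ has finite index, then $q\cdot s$ is absorbing for some $q$.

First, for each finite $F\subseteq L$ there is $v\neq0$ with $v^pF\subseteq H$. In characteristic zero this holds because $H=L$. In positive characteristic, restrict the map $v\mapsto(v^pd+H)_{d\in F}$ to a finite subspace of large dimension over the prime field. Its coordinates are homogeneous polynomials of degree $p$, so Chevalley–Warning applies.

Hence some ultrafilter $q$ contains all the sets $\{u:d/u^p\in H\}$, for $d\in L$. Since $(1,0)\in T(s^p)$, we have $(1,d')\in T(s^p)$ for every $d'\in H$. Now (2) proves the claim.

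Suppose the lemma fails. The claim gives $q_1$ such that $s_1=q_1\cdot r$ is absorbing. The failure for $q_1$ and $h=X^{-p}$ lets us apply the claim again, giving $q_2$ such that $q_2\cdot s_1^{-1}$ is absorbing. Then $s=q_2^{-1}\cdot s_1$ is nonprincipal, and both $s$ and $s^{-1}$ are absorbing.

Given $d\ne0$, we can therefore choose $x\ne0$ such that
$$x^p+d\qquad\text{and}\qquad x^{-p}+d^{-1}=\frac{x^p+d}{d\,x^p}$$
are both nonzero $p$-th powers. So $d\in W$. This contradicts $W\ne L$. ∎

Let $D_i=L$ if $3\mid i$, and let $D_i=L^\times$ otherwise. Suppose we have ultrafilters $q_i$ on $D_i$ for $i\leq3\nu$, and maps $h_n\in\{g(X),g(1/X)\}$ for $n<\nu$. From a sequence
$$(c_0,e_0,u_0,\ c_1,e_1,u_1,\ \dots,\ c_\nu)\in\prod_{i\leq 3\nu}D_i$$
compute, by downward recursion,
$$x_\nu=c_\nu,\qquad y_n=h_n(u_nx_{n+1}),\qquad x_n=c_n+e_ny_n.\tag{3}$$
Let $r_n$ be the distribution of $y_n$ under $\bigotimes_{i\geq3n+2}q_i$, and put $H_n=H(r_n)$. These data form a *program of length ν for $q$* if, for all $n<\nu$, we have $q_{3n}=q$ and
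$$\text{for each }d\neq0,\quad d\notin eH_n\ \text{ for $q_{3n+1}$-almost all }e.\tag{4}$$

Note that $x_0$ is obtained from $x_n$ by a function that is ring-definable over the first $3n$ entries and has fibres of size at most $p^n$.

**Lemma 3.3.** For every ultrafilter $q$ on $L$ and every $\nu<\omega$, there is a program of length ν for $q$.

*Proof.* Choose $q_{3\nu}$ nonprincipal and work downwards. Suppose the distribution of $x_{n+1}$ is nonprincipal. Lemma 3.2 gives $q_{3n+2}$ and $h_n$ such that $H_n$ has infinite index.

By Neumann's lemma, finitely many subgroups $d^{-1}H_n$ cannot cover $L$. So the sets $\{e:d/e\notin H_n\}$, for $d\ne0$, have the finite intersection property. Choose $q_{3n+1}$ containing them. The distribution of $x_n$ is again nonprincipal, because $x_{n+1}\mapsto x_n$ is finite-to-one for fixed $c_n,e_n,u_n$. ∎

We need one more kind of ultrafilter. Let $C$ be an abelian group with a distinguished family of infinite subgroups, called *lines*. Call $X\subseteq C$ *rich* if, for every finite list of lines $\ell_1,\dots,\ell_r$ and every $n$, it contains a set
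$$v+F_1+\dots+F_r\qquad\text{with }F_i\subseteq\ell_i,\ |F_i|=n.$$

**Lemma 3.4.** Any family of rich sets that is closed under finite intersections extends to an ultrafilter of rich sets.

*Proof.* The group $C$ is rich, so it suffices to show that the non-rich sets form an ideal. Suppose that $X_1,X_2$ are not rich but $X_1\cup X_2$ is. Concatenate the two lists of lines witnessing non-richness. Take $v+\sum F_i\subseteq X_1\cup X_2$ for this list, with the $F_i$ large. Colour each tuple in $\prod F_i$ by an index $t$ such that the corresponding sum lies in $X_t$. On a large subproduct of colour $t$, fix the coordinates from the other list. The result contradicts the choice of the list for $X_t$. ∎

Call an ultrafilter on $L^2$ *spread* if no map $(v_1,v_2)\mapsto v_1+bv_2$, for $b\in L$, is injective on any of its members. Lemma 3.4, applied to the lines $\{(-bt,t):t\in L\}$, gives a spread ultrafilter for every infinite field $L$.

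## 4. From pointwise definability to definability

**Lemma 4.1.** Let $M=\bigcup_{\alpha<\lambda}M_\alpha$ be the union of a continuous elementary chain of towers, where λ is regular and uncountable and each $|M_\alpha|<\lambda$. Let $f:L_1\to L_2$ be an isomorphism of internal fields. Let $U$ be a coherent ultrafilter on $L_1^2$ that is spread at each of its levels.

Suppose that for stationarily many α there is $(c_1,c_2)\models U|M_\alpha$ in $M$ such that, for all $z\in M_\alpha(c_1,c_2)$,
$$f(z)\in M_\alpha(z)\ \text{ if }z\in L_1,\qquad f^{-1}(z)\in M_\alpha(z)\ \text{ if }z\in L_2.$$
Then $f$ is internal.

*Proof.* Consider such an α, large enough that $M_\alpha$ contains the fields and all the $U^k$. Let $b\in L_1(M_\alpha)$. We claim that $f(b)$ is the only $b'\in L_2(M_\alpha)$ with
$$f(c_1)+b'f(c_2)\in M_\alpha(c_1+bc_2).\tag{5}$$
The element $f(b)$ has this property by hypothesis. If two elements had it, then $f(c_2)$, and hence $c_2$, would lie in $M_\alpha(c_1+bc_2)$. Then $v_1+bv_2$ would be injective on a member of $U$, which is impossible.

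Write $f(c_i)=t_i(c_i)$ with internal functions $t_i\in M_\alpha$. By Fodor's lemma, the same $t_1,t_2$ work for unboundedly many α. Let $f_k$ be the set of pairs $(b,b')$ for which some level-$k$ function $t$ satisfies
$$t_1(v_1)+b't_2(v_2)=t(v_1+bv_2)\quad\text{for $U$-almost all }(v_1,v_2).$$
The $f_k$ are definable and increase with $k$. The claim, applied at those unboundedly many α, shows that $f=\bigcup_kf_k$.

Fix one such α, and choose $k$ with $c_1,c_2\in D=\operatorname{dom}f_k$. The set $D$ is definable over $M_\alpha$, so $D^2$ belongs to $U$. Since $U$ is spread, every $b\in L_1$ has the form $(v_1'-v_1)/(v_2-v_2')$ with all four entries in $D$. So $f$ is definable from $f_k$. ∎

From now on, the *trace* on a test field $L$ of an element $y$ of an elementary extension is
$$\operatorname{tr}(y)=\{(a,b)\in L^2: ay+b\text{ is a value of }g\}.$$
If $y$ realizes the type given by an internal ultrafilter $r$, its trace is $T(r)$.

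## 5. Countable universes under ◇

**Proposition 5.1.** Assume $\diamondsuit_{\omega_1}$. Every countable universe has a complete elementary extension.

A *measure* on an internal set $A$ is an internal finitely additive probability measure on all internal subsets of $A$. Internal ultrafilters count as measures. Given a nonempty, possibly external, family $\mathcal M$ of measures on $A$, call an internal set *null* if it has infinitesimal measure for every member of $\mathcal M$.

A pair of subsets of a universe is *inseparable* if no definable class contains the first and is disjoint from the second. Inseparability passes to unions of elementary chains.

**Lemma 5.2.** Let $M$ be a countable universe with countably many given inseparable pairs, and let $A,\mathcal M$ be as above. There is an elementary extension $M(s)$, with $s\in A$ outside all null sets of $M$, in which the given pairs remain inseparable.

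Suppose also that $(Y_v)_{v\in V}$, with $V\subseteq M$, is a family of internal subsets of $A$, and that the following fails:

> (∗) There are a non-null $P$ and a formula $\psi(v,s)$ over $M$ such that $P\cap(Y_v\,\triangle\,\psi(v,\cdot))$ is null for all $v\in V$.

Then we can also make the pair $(\{v\in V:s\in Y_v\},\{v\in V:s\notin Y_v\})$ inseparable in $M(s)$.

*Proof.* Build a decreasing sequence of non-null sets that decides every internal subset of $A$. It determines the type of $s$. Every definable class of $M(s)$ has the form $\psi(\cdot,s)$, so there are countably many further requirements. Let $P$ be the current set.

To stop ψ from separating a given pair $(R_0,R_1)$, choose $m\in\mathcal M$ with $m(P)$ not infinitesimal. The definable class
$$D=\{v:m(P\cap\psi(v,\cdot))>m(P)/2\}$$
does not separate the pair. If there is $v\in R_0\setminus D$, shrink $P$ to $P\setminus\psi(v,\cdot)$. Otherwise there is $v\in R_1\cap D$, and we shrink $P$ to $P\cap\psi(v,\cdot)$.

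To stop ψ from separating the new pair, shrink $P$ to a non-null set of the form $P\cap(Y_v\triangle\psi(v,\cdot))$. ∎

A *probe* for an internal field $L$ is an internal map $x:A\to L$ together with a family $\mathcal M$ of one of two kinds.

1. $\mathcal M$ consists of a single measure.
2. $A=\prod_{i\leq3\nu}D_i$ comes from a program of nonstandard length ν, and $\mathcal M=\{m_t\}$. Here $t$ ranges over initial segments of *standard* length. The ultrafilter $m_t$ fixes the initial segment $t$ and distributes the remaining entries by $\bigotimes_{i\geq|t|}q_i$.

The second kind is modelled on Prikry forcing. In both cases the probe is coded by one element.

**Lemma 5.3** (◇). Every countable universe has an elementary extension $M$ with nonstandard integers which is the union of a continuous elementary chain $(M_\alpha)_{\alpha<\omega_1}$ of countable models and satisfies the following.

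(a) For every internal ultrafilter $q$, the type $q|M_\alpha$ is realized in $M$ for stationarily many α.

(b) For every isomorphism $f:L_1\to L_2$ of internal fields and every probe for $L_1$, there are a non-null $P$ and a formula ψ over $M$ such that, for each ring formula φ and each tuple $a$ from $L_1$,
$$L_1\models\varphi(x(s),a)\iff\psi\big((\ulcorner\varphi\urcorner,f(a)),s\big)$$
for all $s\in P$ outside a null set.

*Proof.* Start with a countable extension that has nonstandard integers. Build the chain on a subset of $\omega_1$, using Lemma 5.2 to preserve all inseparable pairs created so far. At stage α, let ◇ guess an element of $M_\alpha$ and a subset of $M_\alpha^2$.

If the element codes an ultrafilter $q$, apply Lemma 5.2 with $\mathcal M=\{q\}$. This gives (a).

Suppose instead that it codes two fields and a probe, and that the subset is an isomorphism $f_\alpha$ for which (b) fails in $M_\alpha$. Apply the second part of Lemma 5.2 to
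$$Y_{(\ulcorner\varphi\urcorner,f_\alpha(a))}=\{s:L_1\models\varphi(x(s),a)\},$$
and preserve the new pair from then on. At all other stages add nothing.

Given $f$ and a probe in $M$, choose α at which they are guessed correctly and $(M_\alpha,f\restriction M_\alpha)\prec(M,f)$. If a pair had been created there, with new element $s$, it would be separated in $M$ by the internal set
$$\{(\ulcorner\varphi\urcorner,a'):L_2\models\varphi(f(x(s)),a')\}.$$
So (b) holds in $M_\alpha$. For fixed $P$ and ψ, it is expressed by first-order statements about $(M_\alpha,f\restriction M_\alpha)$: one for each φ, each bound $1/n$ on the measure, and each standard length of $t$. Hence it holds in $M$. ∎

*Proof of Proposition 5.1.* Take $M$ from Lemma 5.3, and let $f:L_1\to L_2$ be an isomorphism of internal test fields.

**Case 1: one of the fields is internally finite.** By symmetry, say it is $L_1$. Its size is nonstandard. After passing to quadratic extensions, some $\ell\in\{2,3\}$ divides $|L_1|-1$. Let χ be an internal character of order ℓ. Let $\varphi(x,b)$ say that $x+b$ is a nonzero ℓ-th power. Apply (b) to the identity map with the normalized counting measure, obtaining $P$ and ψ.

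Consider the functions $x\mapsto\prod_b\chi(x+b)^{i_b}$, where $(i_b)$ is a $\mathbb Z/\ell$-valued family whose support has one or two points. By Weil's bound, they are orthonormal up to infinitesimals. By Bessel's inequality, only finitely many of them have an average on $P$ of modulus at least $1/100$. Let Δ be the finite union of the supports of these exceptional families.

Take $b\notin\Delta$ and $b^*\ne b$. Let $u,v$ be the indicators of $\varphi(x,b)$ and $\varphi(x,b^*)$. The indicator of their disagreement is
$$u+v-2uv=(u-1/\ell)(1-2v)+1/\ell+(1-2/\ell)v.$$
Away from two points, the first term is a linear combination of the functions $\chi(x+b)^i\chi(x+b^*)^j$ with $i\neq0$. The moduli of its coefficients sum to at most 3. The other terms sum to at least $1/3$. So $u$ and $v$ disagree on more than a quarter of $P$.

Since $f$ is onto, it follows that for $b\notin\Delta$, the element $f(b)$ is the unique $b'$ such that $\varphi(x,b)$ and $\psi((\ulcorner\varphi\urcorner,b'),x)$ disagree on less than an eighth of $P$. So $f$ is internal.

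**Case 2: both fields are internally infinite.**

*Claim.* For every internal ultrafilter $q$ on $L_1$, there are $X\in q$ and a finite tuple $d$ such that $f(c)\in\operatorname{dcl}(c,d)$ for all $c\in X$.

Take a program for $q$ of nonstandard length. Apply (b) to the map $x_0$ of (3), with the family $\{m_t\}$. Then $P\in m_t$ for some $t$. Extending $t$, we may assume that $|t|=3n$. Thus
$$X=\{c:P\in m_{tc}\}\in q.$$
Fix $c'\in X$. Let $d$ contain the fields, the program, $P$, the parameters of ψ, and $t,f(t),c',f(c')$. Call $(c,e)$ *good* if $P\in m_{tce}$, and put $T_{c,e}=T(c+er_n)$. We show that
$$f(T_{c,e})\text{ is internal and lies in }\operatorname{dcl}(d,c,e)\quad\text{for good }(c,e).\tag{6}$$

Realize $m_{tce}|M$. This gives elements $x_0,x_n$ of an elementary extension $L_1'$ of $L_1$, with $\operatorname{tr}(x_n)=T_{c,e}$. Extend $f$ to an isomorphism from $L_1'$ onto an elementary extension $L_2'$ of $L_2$. By (b), for $a'$ from $L_2$,
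$$L_2'\models\varphi(f(x_0),a')\iff\psi((\ulcorner\varphi\urcorner,a'),\cdot)\in m_{tce}.$$
So the ring type of $f(x_0)$ over $L_2$ is definable in $M$ over $d,c,e$.

The element $f(x_n)$ is one of finitely many solutions of a ring formula over $f(x_0),f(t)$. Let $\mathcal T$ be the set of traces on $L_2$ of these solutions, and let $k=|\mathcal T|$. The ring type of $f(x_0)$ records which membership patterns the members of $\mathcal T$ have on any $k$ points of $L_2^2$. So this information is definable over $d,c,e$.

Each member of $\mathcal T$ is singled out by its values at $k-1$ points. It is therefore definable with parameters, hence internal. Moreover, a set belongs to $\mathcal T$ exactly when, on any $k$ points, it agrees with some member of $\mathcal T$. Thus $\mathcal T$ is a finite set definable over $d,c,e$. It contains $f(T_{c,e})$, which proves (6).

Now let $c\in X$. By (a), choose α and $e\in M$ such that $M_\alpha$ contains $c,d$, is closed under $f^{\pm1}$, and $e\models q_{3n+1}|M_\alpha$. Both $(c,e)$ and $(c',e)$ are good. By (1) and (4), the only $v\in L_1(M_\alpha)$ with $T_{c',e}+v=T_{c,e}$ is $c-c'$. Hence $f(c)-f(c')$ is the only $v\in L_2(M_\alpha)$ with
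$$f(T_{c',e})+v=f(T_{c,e}).$$
The type $e/M_\alpha$ is definable over $d$. So (6) and (D3) give $f(c)\in\operatorname{dcl}(c,d)$, proving the claim.

The claim also holds for $f^{-1}$. For a club of α, the model $M_\alpha$ contains witnesses $X,d$ for each of its ultrafilters on $L_1$ or $L_2$. Let $U$ be an internal spread ultrafilter on $L_1^2$. For stationarily many such α, some $(c_1,c_2)$ realizes $U|M_\alpha$. Each element of $L_1$ or $L_2$ in $M_\alpha(c_1,c_2)$ realizes an image of $U$, which is an ultrafilter in $M_\alpha$. So Lemma 4.1 applies, and $f$ is internal. ∎

## 6. A tower in ZFC

Fix an arbitrary universe $M^*$. Choose an uncountable strong limit cardinal $\kappa\geq|M^*|$ of cofinality ω. Put
$$\mu=2^\kappa=\kappa^{\aleph_0},\qquad\lambda=\mu^+.$$
A *ladder* in a linear order is a cofinal subset of order type ω.

There is a linear order Ω of size μ into which every $\delta<\lambda$ of cofinality ω embeds cofinally. To see this, take an order $I$ of size μ in which every interval contains an increasing μ-sequence. By induction, every ordinal below λ embeds in every interval of $I$. Now let $\Omega=\omega\times I$, ordered lexicographically. It has μ ladders.

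**Proposition 6.1.** There is a tower $M_0=\operatorname{dcl}(\emptyset)$ with ω sorts, in a language of size at most μ, such that $M^*\prec S_0$ and the following hold.

**(T1)** Each $S_k$ with $k\geq1$ has nonstandard integers.

**(T2)** For all $k\geq1$ and $n\geq2$, every level-$k$ isomorphism between level-$(k-1)$ fields having a rootless polynomial of degree $n$ has level $k-1$.

**(T3)** Every externally infinite level-0 set of $M_0$ is infinite at some level.

**(T4)** For $j\geq1$ there are level-$j$ sets $A_j$, projections $A_{j+1}\to A_j$, and coherent ultrafilters $\mathfrak p_j$ on $A_j$ that are compatible with the projections, such that:

* every level-$j$ ultrafilter on $S_0$ is the image of $\mathfrak p_j^j$ under a level-$j$ map;
* if a level-0 field $L$ is infinite at level $j$, then a level-$j$ map $A_j\to L^2$, uniformly definable from $L$, sends $\mathfrak p_j^k$ to a spread ultrafilter for every $k\geq j$.

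**(T5)** Let $w$ be a finite nonempty set of pairs $(\eta,j)$, with η a ladder in Ω and $j\geq1$, and let $a\in\Omega$. There is a coherent ultrafilter $\rho_{w,a}$ on $\prod_{(\eta,j)\in w}A_j^\omega$, where $A_j^\omega$ is computed at level $j$. It starts at the largest level $j^*$ occurring in $w$. These ultrafilters satisfy:

* **(R1)** If $w'\subseteq w$, then $\rho_{w,a}$ projects to $\rho_{w',a}$.
* **(R2)** Let $a<a'$, and let $b_1<\dots<b_m$ be the points of $[a,a')$ on the ladders of $w$. Then $\rho_{w,a}$ is the image of $\mathfrak p_{j^*}^{\otimes m}\otimes\rho_{w,a'}$ under the following map. Given $s_1,\dots,s_m$ and sequences $X_{\eta,j}$, prefix to $X_{\eta,j}$, in order, the projections to $A_j$ of those $s_i$ with $b_i\in\eta$.
* **(R3)** For every integer $m$ of $S_j$, the first $m$ entries under $\rho^j_{\{(\eta,j)\},a}$ have distribution $(\mathfrak p^j_j)^{\otimes m}$.

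*Proof.* At level $j\geq1$ define two sets. Let $B_j$ be the product of copies of $S_0$ indexed by the ultrafilters on $S_0$. Let $C_j$ be the product of the groups $L^2$, over the level-0 fields $L$ that are infinite at level $j$. The lines of $C_j$ are the subgroups $\{(-bt,t):t\in L\}$ of its factors.

We shall obtain coherent ultrafilters $\mathfrak v_j$ on $B_j$ and $\mathfrak w_j$ on $C_j$ such that:

* the coordinate indexed by $q$ has distribution $q$ under $\mathfrak v_j^j$;
* every $\mathfrak w_j^k$ consists of sets that are rich at level $k$.

Then (T4) holds with
$$A_j=\prod_{1\le i\leq j}(B_i\times C_i),\qquad\mathfrak p_j=\mathfrak v_1\otimes\mathfrak w_1\otimes\dots\otimes\mathfrak v_j\otimes\mathfrak w_j.$$

We build increasing complete theories $\Theta_k$ of towers with sorts $S_0,\dots,S_k$. Let $\Theta_0$ be the elementary diagram of $M^*$. Given $\Theta_{k-1}$, add the sort $S_k$, the tower axioms, and the following:

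1. a constant for an integer of $S_k$, with axioms that it exceeds each standard integer;
2. the sentences (T2) for this $k$;
3. "$X$ is infinite at level $k$", for each $\emptyset$-definable $X\in S_0$ that has infinitely many members according to $\Theta_{k-1}$;
4. constants for the level-$k$ components of the $\mathfrak v_j,\mathfrak w_j,\rho_{w,a}$ that start at a level at most $k$, with axioms stating their required properties and that they extend any level-$(k-1)$ components.

We show that each finite subset of these axioms is consistent. Let $w$ be the union of the sets of pairs it mentions, and let $a^*$ lie above all the points of Ω it mentions. Restrict $\Theta_{k-1}$ to a countable language that contains the old symbols mentioned, all old $\mathfrak v$- and $\mathfrak w$-constants, and the old constants for $\rho_{w',a}$ where $w'\subseteq w$ and $a$ is mentioned or equals $a^*$. Code the resulting complete theory by a real $r$.

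The inner model $\mathbf L[r]$ satisfies ZFC and ◇. Work in it. Take a countable model of the restricted theory and apply Proposition 5.1 to its top sort, in which the lower sorts are interpreted. We obtain a model whose top sort $S_{k-1}$ is complete. Let $S_k$ be a large well-ordered $V_\theta$ of $\mathbf L[r]$ containing this model. The axioms mentioned from items 2 and 3 hold. A large standard integer satisfies those from item 1.

For item 4, note that every old ultrafilter is an actual family of sets with the finite intersection property. So the old $\mathfrak v_j$ extend. Sets that are rich in $S_{k-1}$ are actually rich, so the old $\mathfrak w_j$ extend by Lemma 3.4. The same lemma gives $\mathfrak w_k^k$. The conditions on $\mathfrak v_k^k$ concern separate coordinates, so they have the finite intersection property.

Let $w^-$ consist of the pairs in $w$ with $j<k$. If it is nonempty, extend $\rho^{k-1}_{w^-,a^*}$ to an ultrafilter. For each remaining pair, choose an ultrafilter on $A_k^\omega$ satisfying (R3). This is possible because the conditions for different $m$ are compatible. Let $\rho^k_{w,a^*}$ be the product of these ultrafilters.

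For $w'\subseteq w$, define $\rho^k_{w',a^*}$ by projection. Then define $\rho^k_{w',a}$, for the points $a$ mentioned, by (R2) with $a'=a^*$. Conditions (R1)–(R3) follow because ⊗ is associative and commutes with projections. The new ultrafilters extend the old ones, because the old ones satisfy (R1) and (R2), and products and images preserve extension.

So the axioms are consistent. Let $\Theta_k$ be a completion. Finally, let $M_0$ be $\operatorname{dcl}(\emptyset)$ in a model of $\bigcup_k\Theta_k$. ∎

Properties (T1), (T2), (T4) and (T5) pass to elementary extensions. All the types given by the $\mathfrak p_j$ and $\rho_{w,a}$ are definable over $\emptyset$.

## 7. Proof of Theorem 2

### The construction

We build a continuous elementary chain $(M_\alpha)_{\alpha<\lambda}$ of towers of size at most μ, starting from $M_0$. Let Γ be the set of $\alpha<\lambda$ of cofinality $\omega_1$.

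At $\alpha\in\Gamma$, put $M_{\alpha+1}=M_\alpha(s_\alpha)$. Here $s_\alpha=(s_{\alpha,j})_{j\geq1}$ is compatible with the projections, and $s_{\alpha,j}\models\mathfrak p_j|M_\alpha$. For a map π on $A_j$, write $\pi(s_\alpha)$ for $\pi(s_{\alpha,j})$.

At stages whose cofinality is neither ω nor $\omega_1$, add nothing.

Now let $\operatorname{cf}\delta=\omega$. A *label* is a level-$j$ sequence $(\pi_i)$ of maps $A_j\to S_0$, for some $j\geq1$, indexed by the integers of $S_j$. A *task at δ* consists of a label in $M_\delta$ and sets $P_0,P_1,\dots$ such that:

* each $P_i$ consists of κ pairs $(\alpha,\alpha^*)$ with $\alpha\in\Gamma$ and $\alpha\leq\alpha^*<\delta$;
* the sets $\{\alpha,\alpha^*\}$ are pairwise disjoint;
* the ordinals occurring in $P_i$ lie below those occurring in $P_{i+1}$, and together they are cofinal in δ.

**Lemma 7.1.** For every task at δ one can select one pair from each $P_i$ so that, for distinct tasks, the sets of selected ordinals have finite intersection.

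*Proof.* There are at most $\mu^\kappa=\mu$ tasks. Treat them in order type at most μ. For a given task, index $P_i$ by the sequences of length $i+1$ from κ. The branches of the tree $\kappa^{<\omega}$ then give μ selections with pairwise finite intersections. Each earlier selection is countable, so it has infinite intersection with at most $2^{\aleph_0}$ of them. Since $2^{\aleph_0}<\mu$, fewer than μ selections are excluded. ∎

For each task, the first coordinates of the selected pairs form a ladder $\eta=\{\eta(0)<\eta(1)<\cdots\}$ in δ. It carries the label of the task, of level $j(\eta)$. Let $\Lambda_\delta$ be the set of these ladders. Identify δ with a cofinal subset of Ω, and identify η with the pair $(\eta,j(\eta))$.

In an elementary extension of $M_\delta$, choose $X_\eta\in A_{j(\eta)}^\omega$ for $\eta\in\Lambda_\delta$ so that:

* $X_\eta(i)=s_{\eta(i),j(\eta)}$ for standard $i$;
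* for each finite $w\subseteq\Lambda_\delta$ and each $\gamma<\delta$, deleting the entries with $\eta(i)<\gamma$ from $(X_\eta)_{\eta\in w}$ leaves a realization of $\rho_{w,\gamma}|M_\gamma$.

These conditions are consistent. Given finitely many of them, choose a finite $w$ containing the ladders involved, and $\gamma^*<\delta$ above the ordinals involved. Realize $\rho_{w,\gamma^*}|M_\delta$ and prefix the required entries. Then (R1) and (R2) give the conditions.

We keep only part of $X_\eta$. If $(\pi_i)$ is the label of η, let $\mathbf z_\eta$ be the internal sequence $(\pi_i(X_\eta(i)))_i$. Put
$$M_{\delta+1}=M_\delta(\mathbf z_\eta:\eta\in\Lambda_\delta).$$
Since $\rho_{w,\gamma}$ is $\emptyset$-definable, (D1) gives:

> **(†)** If $w\subseteq\Lambda_\delta$ is finite and its labels lie in $M_\gamma$, where $\gamma<\delta$, then $(\mathbf z_\eta)_{\eta\in w}/M_\gamma$ is definable over those labels and the entries $\mathbf z_\eta(i)$ with $\eta\in w$ and $\eta(i)<\gamma$.

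Let $M=\bigcup_{\alpha<\lambda}M_\alpha$. We shall show that its sort $S_0$ is complete. Below, subscripts of $s_\xi$ range over Γ.

**Lemma 7.2.** Let $\beta<\lambda$ with $\operatorname{cf}\beta\ne\omega$, and let $y$ be a finite tuple from $M$. Then $(y,(s_\xi)_{\xi\geq\beta})/M_\beta$ is definable over a finite subset of $M_\beta$.

*Proof.* For every ε, the type $(s_\xi)_{\xi\geq\varepsilon}/M_\varepsilon$ is $\emptyset$-definable, being a product of $\emptyset$-definable types. We use induction on the least ε with $y\in M_\varepsilon$. If $\varepsilon\leq\beta$, then $y$ itself is a suitable set. Otherwise $\varepsilon=\delta+1$ with $\delta\geq\beta$.

If $\delta\in\Gamma$, then $y\in\operatorname{dcl}(a,s_\delta)$ for some finite $a\in M_\delta$. The set that works for $a$ works for $y$.

Suppose $\operatorname{cf}\delta=\omega$, so that $\delta>\beta$. Write $y\in\operatorname{dcl}(a,(\mathbf z_\eta)_{\eta\in w})$, where $w$ is finite and $a\in M_\delta$ includes its labels. Let $B$ consist of the finite set that works for $a$, together with the finitely many $s_{\eta(i),j(\eta)}$ with $\eta\in w$ and $\eta(i)<\beta$.

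Consider finitely many $s_\xi$ with $\xi\geq\beta$. Those with $\xi>\delta$ can be discarded, by (D2) applied to $M_{\delta+1}$. Choose $\gamma<\delta$ above β and the remaining indices, with $a\in M_\gamma$. By (†), the type over $M_\gamma$ of $y$ and the remaining $s_\xi$ is definable over $B$, $a$ and $(s_\xi)_{\beta\leq\xi<\gamma}$. Apply (D2) and the induction hypothesis. ∎

**Lemma 7.3.** Every externally infinite level-0 set $X$ of $M$ is infinite at some level.

*Proof.* Suppose not. By Lemma 7.2 with $\beta=0$, the class of those $Y\in S_0(M_0)$ that have a level-0 injection into $X$ is definable in $M_0$. It contains every externally finite set. Each of its members is finite at every level, and so is externally finite by (T3). At a high enough level, the sizes of its members therefore form an internal set consisting of exactly the standard integers. This contradicts (T1). ∎

### The main step

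Let $f:L_1\to L_2$ be an isomorphism of level-0 test fields of $M$. Let $C$ be the club of those α for which $M_\alpha$ contains both fields and is closed under $f^{\pm1}$.

**Lemma 7.4.** Suppose $L_1$ is infinite at level $j\geq1$, and let $\pi:A_j\to L_1$ be a level-$j$ map in $M$. For all sufficiently large $\alpha\in\Gamma\cap C$,
$$f(\pi(s_\alpha))\in M_\alpha(\pi(s_\alpha)).$$

*Proof.* Suppose the set $E$ of counterexamples is unbounded. For $\alpha\in E$, define $\alpha^*\geq\alpha$ by
$$f(\pi(s_\alpha))\in M_{\alpha^*+1}\setminus M_{\alpha^*}.$$

*Step 1: choosing a ladder.* In $S_j$, take a program of nonstandard length ν for the ultrafilter $\pi(\mathfrak p_j^j)$. By (T4), there is a label $(\pi_i)$ such that $\pi_i:A_j\to D_i$ sends $\mathfrak p_j^j$ to $q_i$ for $i\leq3\nu$, and $\pi_{3n}=\pi$ for $n<\nu$. For standard $n$, also choose a level-$j$ map $\sigma_n:A_j\to L_1$ that sends $\mathfrak p^j_j$ to $r_n$.

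For standard $n$, put $E_{3n}=E$. By Lemma 7.2 and Fodor's lemma, there are a finite set $G_n$ and stationary sets $E_{3n+1},E_{3n+2}\subseteq\Gamma\cap C$ such that:

(i) for $\beta\in E_{3n+1}$, the type $\big(f(\pi_{3n+1}(s_\beta)),(s_\xi)_{\xi\geq\beta}\big)/M_\beta$ is definable over $G_n$;

(ii) for $\gamma\in E_{3n+2}$, the type $f(\sigma_n(s_\gamma))/M_\gamma$ is definable over $G_n$.

Remove a bounded part of each $E_i$, so that for every remaining ξ the model $M_\xi$ contains the program, the label, and all the $\sigma_n$ and $G_n$.

Successively choose sets $P_i$ of κ disjoint pairs with first coordinates in $E_i$, each lying above the previous ones. Use pairs $(\alpha,\alpha^*)$ when $3\mid i$, and pairs $(\alpha,\alpha)$ otherwise. Together with our label, they form a task at their supremum δ. Let $\eta\in\Lambda_\delta$ be its ladder. Compute $x_n,y_n$ from $(\mathbf z_\eta(i))_{i\leq3\nu}$ by (3), inside $S_j$.

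*Step 2: the type of $f(x_n)$.* By Lemma 7.2, the type $f(x_0)/M_{\delta+1}$ is definable over $a$ and $(\mathbf z_\zeta)_{\zeta\in w}$, for some finite $a\in M_\delta$ and finite $w\subseteq\Lambda_\delta$. We may assume that $\eta\in w$ and that $a$ includes the labels of $w$. For standard $n$, write
$$\alpha=\eta(3n),\quad\beta=\eta(3n+1),\quad\gamma=\eta(3n+2),\quad c=\pi(s_\alpha),\quad e=\pi_{3n+1}(s_\beta).$$
By Lemma 7.1, we can fix $n$ so large that $a\in M_\alpha$ and neither α nor $\alpha^*$ lies on a ladder in $w\setminus\{\eta\}$. Let $F$ be the finite set of points of those ladders in $[\alpha,\gamma)$.

By (†) and (D2), the type $f(x_0)/M_\gamma$ is definable over
$$J=M_\alpha\cup\{c\}\cup\{s_\xi:\xi\in F\cup\{\beta\}\}.$$
The first $3n$ entries of $\mathbf z_\eta$, and their images under $f$, lie in $M_\alpha$. So $f(x_n)$ is algebraic, hence definable, over $M_\alpha\cup\{f(x_0)\}$. By (D1), the type $f(x_n)/M_\gamma$ is also definable over $J$.

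*Step 3: decoding $f(c)$.* By the choice of $X_\eta$ and (R3), the entries $\mathbf z_\eta(i)$ for $3n+2\leq i\leq3\nu$ realize the level-$j$ ultrafilter $\bigotimes_{i\geq3n+2}q_i$ over $M_\gamma$. Hence $y_n$ and $y'=\sigma_n(s_\gamma)$ both have trace $T(r_n)$ on $L_1(M_\gamma)$. Also, $x_n=c+ey_n$.

Taking traces on $L_2(M_\gamma)$, let
$$Y=\{v\in L_2(M_\gamma):\operatorname{tr}(f(x_n))=\operatorname{tr}(f(e)f(y'))+v\}.$$
By Step 2 and (ii), the set $Y$ is definable in $M_\gamma$ over $J\cup\{f(e)\}$.

By (1), we have $f^{-1}(Y)=c+eH_n(M_\gamma)$. Since $e$ realizes $q_{3n+1}$ over $M_\beta$, condition (4) shows that this coset meets $M_\beta$ only in $c$. Therefore $Y\cap M_\beta=\{f(c)\}$. Now (i) and (D3) give
$$f(c)\in M_\alpha\big(c,(s_\xi)_{\xi\in F,\ \xi<\beta}\big).$$

*Step 4: the contradiction.* The $s_\xi$ with $\xi>\alpha^*$ have an $\emptyset$-definable joint type over $M_{\alpha^*+1}$, and this model contains $f(c)$. Since $\alpha^*\notin F$, another use of (D3) gives
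$$f(c)\in M_\alpha\big(c,(s_\xi)_{\xi\in F,\ \xi<\alpha^*}\big).$$
If $\alpha^*=\alpha$, then $f(c)\in M_\alpha(c)$, contrary to $\alpha\in E$. If $\alpha^*>\alpha$, then $f(c)\in M_{\alpha^*}$, contrary to the definition of $\alpha^*$. ∎

### Conclusion

By Lemma 7.3, both $L_1$ and $L_2$ are infinite at all large levels $j$. Apply Lemma 7.4 to $f$ and to $f^{-1}$ at these levels. There is a club $C'\subseteq C$ such that, for each $\alpha\in\Gamma\cap C'$, the conclusions hold at α for all the relevant maps $\pi\in M_\alpha$.

Fix such an α. Every element $z$ of $L_1(M_{\alpha+1})$ is $\pi(s_\alpha)$ for some level-$j$ map $\pi\in M_\alpha$, with $j$ as large as we like. Hence $f(z)\in M_\alpha(z)$. The same holds for $f^{-1}$ on $L_2(M_{\alpha+1})$.

By (T4), an image $U$ of some $\mathfrak p_j$ is a coherent ultrafilter on $L_1^2$ that is spread at each of its levels. The type $U|M_\alpha$ is realized in $M_{\alpha+1}$ for all $\alpha\in\Gamma\cap C'$. So Lemma 4.1 shows that $f$ has some level $k$. Applying (T2) $k$ times shows that $f$ has level 0.

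By the reduction following Lemma 3.1, the sort $S_0$ of $M$ is a complete elementary extension of $M^*$. This proves Theorem 2, and with it Theorem 1 and Corollary 3. ∎
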